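\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Wa}{{\mathcal W}}
\newcommand{\Grid}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Asymptotically sharp bounds on maximal determinants\\
of matrices with prescribed entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(a)$ be the largest determinant obtainable by arranging a given list
$a$ of $n^2$ real numbers in an $n\times n$ matrix, and let $G(a)$ be the
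upper bound of Gasper, Pfoertner and Sigg, which depends only on $n$ and the
mean and variance of $a$. Sigg asked whether $D(a)/G(a)\to1$ when the entries
are $1,\ldots,n^2$, and when they are $1,\ldots,n$, each used $n$ times. We
answer both questions by proving that
\[
D(a)/G(a)=1-O(n^{-3/10}),
\]
with no arithmetic restriction on $n$. The same holds for every list that
closely follows a symmetric density of bounded variation, bounded away from
zero on the interval that supports it. The proof uses the probabilistic
method to construct orthogonal matrices of every order whose entries have a
prescribed distribution to high accuracy.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\ge2$, and let $a=(a_1,\ldots,a_{n^2})$ be a list of real numbers with
mean $m$ and variance $\sigma^2>0$. Gasper, Pfoertner and Sigg~\cite{GPS}
asked for the maximal determinant $D(a)$ of an $n\times n$ matrix whose
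entries are a permutation of~$a$. They showed that $D(a)\le G(a)$, where
\begin{equation}\label{eq:G}
G(a):=\begin{cases}
n|m|\left(\dfrac{n^2\sigma^2}{n-1}\right)^{(n-1)/2}
   &\text{if }(n-1)m^2\ge\sigma^2,\\[10pt]
\bigl(n(m^2+\sigma^2)\bigr)^{n/2}&\text{otherwise;}
\end{cases}
\end{equation}
see~\cite[Proposition~1]{Sigg} for a corrected proof. This inequality contains
Hadamard's bound for $\{\pm1\}$-matrices and Ryser's bound for
$\{0,1\}$-matrices with a given number of ones.

The case that has received most attention is $a=(1,2,\ldots,n^2)$. Here
\begin{equation}\label{eq:G1}
G(a)=n^n\,\frac{n^2+1}{2}\left(\frac{n^3+n^2+n+1}{12}\right)^{(n-1)/2}.
\end{equation}
If instead each of $1,\ldots,n$ occurs $n$ times, then
\begin{equation}\label{eq:G2}
G(a)=n^n\,\frac{n+1}{2}\left(\frac{n+1}{12}\right)^{(n-1)/2}.
\end{equation}
On the evidence of computations for small $n$ (see~\cite{OEIS}),
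Sigg~\cite[Questions~2 and~3]{Sigg} asked whether $D(a)/G(a)\to1$ in these two
cases. We prove that it does, and that the same is true for a large class of
lists.

We know of no earlier lower bound of the order of~\eqref{eq:G1}
or~\eqref{eq:G2}, even along a subsequence. Random matrices fall well short.
If the entries are independent with mean $m$ and variance $\sigma^2$, then the
mean square of the determinant is $n!\,\sigma^{2n-2}(\sigma^2+nm^2)$, whose
square root is $e^{-n/2+o(n)}G(a)$.

The difficulty lies in the accuracy required. Suppose that $\sigma=1$. Apart
from a constant added to every entry, a real matrix attaining~\eqref{eq:G} is
about $\sqrt n$ times an orthogonal matrix. To preserve its determinant up to
a factor $1-o(1)$, we can afford to move the entries only by $o(n^{-1/2})$ in
root mean square. Thus the entries of the orthogonal matrix must already have
the desired distribution to this accuracy. In the first case
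of~\eqref{eq:G}, the orthogonal matrix must also fix the all-ones vector.

We start at an order $h$ slightly below $n$. We split the desired magnitudes
into groups with equal sums of squares, substitute each group into an
orthogonal design, and join the resulting blocks by a Hadamard matrix. A random
sign matrix with $n-h+1$ columns is then used both to enlarge the order to $n$
and to correct the row sums. This step moves a typical entry by about
$((n-h+1)/n)^{1/2}$, which is more than we can afford. However, its first-order
effect on the \emph{distribution} of the entries cancels, and only the
distribution matters.

Several of the ingredients have been used elsewhere. Steinberg and
Lin~\cite{SL} multiplied groups of columns of a two-level design by small
orthogonal matrices to obtain equally spaced levels. Brent, Osborn and
Smith~\cite{BOS} bridged the gaps between Hadamard orders by a border of random
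signs, controlled by tail inequalities, in their lower bounds for
$\{\pm1\}$-determinants. Orthogonal matrices whose entries have nearly equal
modulus were studied by Jaming and Matolcsi~\cite{JM}, and were constructed in
all large orders by Alexeev, Jasper and Mixon~\cite{AJM}. The splitting into
groups is an instance of complete mixability in the sense of Wang and
Wang~\cite{WW}.

The remaining sections are:

\smallskip\noindent
\S\ref{sec:notation}: Notation\\
\S\ref{sec:det}: A determinant lemma\\
\S\ref{sec:gaps}: Hadamard orders\\
\S\ref{sec:prelim}: Preliminary results\\
\S\ref{sec:construction}: The probabilistic construction\\
\S\ref{sec:bounds}: Lower bounds\\
\S\ref{sec:numerical}: Numerical comparison

\smallskip
The main results are in \S\ref{sec:bounds}. Theorem~\ref{thm:orth} gives the
orthogonal matrices, and Theorem~\ref{thm:det} gives the general lower bound on
$D(a)$. Corollary~\ref{cor:AP} answers Sigg's two questions, and
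Corollary~\ref{cor:iid} treats random lists. None of these results assumes the
Hadamard conjecture.

\section{Notation}\label{sec:notation}

We write $\one$ for an all-ones column vector and $J$ for an all-ones matrix,
and put $e:=\one/\sqrt n\in\R^n$. The Frobenius norm is $\|\cdot\|_F$, with
inner product $\langle\cdot,\cdot\rangle$. The Euclidean and operator norms are
both written $\|\cdot\|$. The indicator of a statement $S$ is~$[S]$.

A probability measure $\mu$ on $\R$ is \emph{admissible} if it has variance $1$
and an even density $f$ of bounded variation such that, for some $L$ and
$f_0>0$,
\[
f\ge f_0\ \text{ on }[-L,L],\qquad f=0\ \text{ elsewhere.}
\]
Then $L>1$ and $f$ is bounded, so the distribution function $F$ of $\mu$ is
Lipschitz. The main example is the uniform distribution on
$[-\sqrt3,\sqrt3]$. An admissible $\mu$ is fixed throughout. Constants implied
by $O$ and $\ll$ may depend on $\mu$ and on the exponent $\gamma$ of
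\S\ref{sec:gaps}.

The quadratic Wasserstein distance $\Wa(\nu,\nu')$ is the minimum of
$(\E(\xi-\xi')^2)^{1/2}$ over all couplings of $\xi\sim\nu$ and $\xi'\sim\nu'$.
It is a metric, and the monotone coupling attains the minimum. If $M$ is a
matrix or a list, $\nu(M)$ denotes the empirical distribution of its entries.
For $n\times n$ matrices we have
\begin{equation}\label{eq:match}
\Wa(\nu(M),\nu(T))\le\|M-T\|_F/n,
\end{equation}
with equality if the entries of $M$ are ordered in the same way as those
of~$T$.

\section{A determinant lemma}\label{sec:det}

A perturbation of an extremal matrix that preserves the relevant moments has
only a second-order effect on the determinant.

\begin{lemma}\label{lem:det}
Let $T=\sqrt\kappa\,U+\theta ee^T$, where $U$ is orthogonal, $\kappa>0$ and
$\theta\ge0$. Let $\|M\|_F=\|T\|_F$. If $\theta>0$, assume also that $Ue=e$ and
$e^TMe=e^TTe$. Then
\[
|\det M|\ge\bigl(1-4\|M-T\|_F^2/\kappa\bigr)\,|\det T|.
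\]
\end{lemma}
\begin{proof}
Put $E=M-T$ and $Z=T^{-1}E$. We may assume that $\|E\|_F^2\le\kappa/4$. Since
$\|T^{-1}\|\le\kappa^{-1/2}$, we have
$\|Z\|_F^2\le\|E\|_F^2/\kappa\le1/4$.

The equality of norms gives $2\langle T,E\rangle=-\|E\|_F^2$. The matrix
$(T^{-1})^T-T/\kappa$ is zero if $\theta=0$, and is a multiple of $ee^T$ if
$\theta>0$. In either case it is orthogonal to $E$, so
$\tr Z=-\|E\|_F^2/(2\kappa)$.

The eigenvalues $\lambda_i$ of $Z$ satisfy $\sum|\lambda_i|^2\le\|Z\|_F^2$, and
$|\log(1+\lambda)-\lambda|\le|\lambda|^2$ for $|\lambda|\le1/2$. Hence
\[
\log|\det(I+Z)|\ge\tr Z-\|Z\|_F^2\ge-\tfrac32\|E\|_F^2/\kappa,
\]
which implies the result.
\end{proof}

\section{Hadamard orders}\label{sec:gaps}

Fix $\gamma\in[0,1/3)$ such that, for all $x\ge1$, there is a Hadamard matrix
of some order $N$ with
\begin{equation}\label{eq:gap}
0\le x-N\ll x^\gamma.
\end{equation}
Such exponents come from asymptotic existence theorems. Suppose that a Hadamard
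matrix of order $2^tq$ exists whenever $q$ is odd and
$t\ge\alpha\log_2q+\beta$, where $\alpha,\beta$ are constants. Then
\eqref{eq:gap} holds with $\gamma=\alpha/(1+\alpha)$; see~\cite[\S6]{BOS}
or~\cite[\S2]{AJM}. Livinskyi~\cite{Liv} proved such a theorem with
$\alpha=1/5$, and Du and Jiang~\cite{DJ} with $\alpha=3/20$. These give
$\gamma=1/6$ and $\gamma=3/23$ respectively.

Our error term is
\begin{equation}\label{eq:delta}
\delta(n):=n^{-(1-3\gamma)/2}\log^9n.
\end{equation}
It tends to zero for either value of $\gamma$. For $\gamma=3/23$ we have
$\delta(n)=n^{-7/23}\log^9n\ll n^{-3/10}$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Tail inequalities and rounding}

The first two propositions can be found in~\cite[Ch.~2]{BLM}, and the third is
from~\cite{BF}. \emph{Random signs} are independent and uniform on $\{\pm1\}$.

\begin{proposition}[Hoeffding]\label{prop:H}
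If $y$ is a vector of random signs, $c$ is a fixed vector and $x>0$, then
$\Prob[\,|\langle c,y\rangle|>x\|c\|\,]\le2\exp(-x^2/2)$.
\end{proposition}

\begin{proposition}[Bernstein]\label{prop:B}
If the $\Delta_j$ are independent, $|\Delta_j|\le1$ and
$\sum\E\Delta_j^2\le v$, then for $x>0$,
\[
\Prob\Bigl[\,\Bigl|\sum(\Delta_j-\E\Delta_j)\Bigr|>x\Bigr]
\le2\exp\left(-\frac{x^2}{2v+4x/3}\right).
\]
\end{proposition}

\begin{proposition}[Beck and Fiala]\label{prop:BF}
Let nonnegative weights be given on a finite set, together with a family of
subsets such that each element lies in at most $t$ of them. The weights can be
rounded to nonnegative integers so that the total weight of each subset changes
by at most~$t$.
\end{proposition}

\subsection{Estimates for distribution functions}

The next two estimates are of a standard kind.

\begin{lemma}\label{lem:W}
If $\nu$ is a probability measure on $[-L,L]$ with distribution function
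$\Phi$, then
\[
\Wa(\nu,\mu)^2\le\frac1{f_0}\int_{-L}^L(\Phi-F)^2 .
\]
\end{lemma}
\begin{proof}
Couple $\xi\sim\mu$ and $\xi'\sim\nu$ monotonically. Then
\[
\E(\xi'-\xi)_+^2=2\iint_{-L<x<y<L}\Prob[\xi\le x,\ \xi'>y]\,dx\,dy.
\]
The integrand is $(F(x)-\Phi(y))_+\le(F(y)-\Phi(y)-f_0(y-x))_+$. Integrating
first over $x$ gives $\E(\xi'-\xi)_+^2\le f_0^{-1}\int(F-\Phi)_+^2$. In the
same way, $\E(\xi-\xi')_+^2\le f_0^{-1}\int(\Phi-F)_+^2$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every square-integrable random variable $Z$,
\[
\left(\int_\R\bigl(\E F(t-Z)-F(t)\bigr)^2dt\right)^{1/2}
\ll|\E Z|+(\E Z^2)^{3/4}.
\]
\end{lemma}
\begin{proof}
As $f$ has bounded variation, $\|f(\cdot-u)-f\|_{L^1}\ll|u|$. As $f$ is bounded,
it follows that $\|f(\cdot-u)-f\|_{L^2}\ll|u|^{1/2}$. Integration over $u$
between $0$ and $z$ gives
\[
\|F(\cdot-z)-F+zf\|_{L^2}\ll|z|^{3/2}.
\]
Now put $z=Z$, take expectations, and use Minkowski's inequality and
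$\E|Z|^{3/2}\le(\E Z^2)^{3/4}$.
\end{proof}

\subsection{Orthogonal blocks}

We first split the magnitudes into groups with equal sums of squares. A sharper
form of Lemma~\ref{lem:mix} is due to Puccetti, Wang and Wang~\cite{PWW}. We
include a proof of the form that we need.

\begin{lemma}\label{lem:mix}
Let $k\ge5$, and let $\nu$ be a probability measure on $[0,1]$ with density at
least $4/k$. There are random variables $Z_1,\ldots,Z_k$ with constant sum whose
distributions have average $\nu$.
\end{lemma}
\begin{proof}
Write $k\nu=(k-4)\nu'+4\lambda$, where $\lambda$ is uniform on $[0,1]$ and
$\nu'$ is a probability measure. Let $q$ be the quantile function of $\nu'$,
let $\omega\sim\lambda$, and put $Z_i=q((i-1+\omega)/(k-4))$ for $i\le k-4$.
The distributions of these variables add up to $(k-4)\nu'$. Since $q$ is
monotone, their sum $S$ lies in an interval of length~$1$.

It suffices to find four more variables, with distributions adding up to
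$4\lambda$, whose sum $S'$ is such that $2-S'$ is distributed as $S-\E S$. We
can then couple the two families so that $2-S'=S-\E S$.

Every distribution with mean zero is a mixture of distributions with mean zero
on at most two points of its support. We may therefore suppose that $S-\E S$
takes only the values $u\ge0$ and $-v\le0$, where $w:=u+v\le1$. If $w=0$, take
two pairs of the form $(\xi,1-\xi)$ with $\xi\sim\lambda$.

Otherwise put $b=w\lfloor1/w\rfloor\in[1/2,1]$, and let $\xi$ be uniform on
$[0,b)$. Let $\pi$ shift each interval $[jw,(j+1)w)$ cyclically by $u$. Then
$\pi(\xi)$ is uniform on $[0,b)$, and $\pi(\xi)-\xi$ has mean zero and values in
$\{u,-v\}$. Let $\xi'$ have density $2-[x<b]/b$ on $[0,1]$. The variables
$\xi$, $1-\pi(\xi)$, $\xi'$, $1-\xi'$ have the required properties.
\end{proof}

If $\xi\sim\mu$, then $\xi^2/L^2$ has density at least $Lf_0$ on $[0,1]$. From
now on, $k\ge8$ is a fixed power of two with $4/k\le Lf_0$.

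\begin{lemma}\label{lem:groups}
For every $N\ge2$ there are $N$ vectors $x\in[0,L]^k$, each with $\|x\|^2=k$,
such that for all $t$ the number of their coordinates not exceeding $t$ is
$kN\,\Prob[\,|\xi|\le t\,]+O(\log^2N)$, where $\xi\sim\mu$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mix} to the distribution of $\xi^2/L^2$. The random vector
$(L\sqrt{Z_i})_{i\le k}$ has constant squared norm, which must be
$k\,\E\xi^2=k$. The distributions of its coordinates average to that of $|\xi|$.

Choose $g$ with $N\le2^g<2N$, and divide $[0,L]$ into $2^g$ intervals having
equal probability for $|\xi|$. This divides $[0,L]^k$ into cells. In each cell
that the random vector visits with positive probability, choose a point with
squared norm $k$, and give it $N$ times that probability as its weight.

For each $i\le k$ and each dyadic block of consecutive intervals, consider the
set of chosen points whose $i$-th coordinate lies in the block. Each point is in
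$k(g+1)$ of these sets. Round the weights by Proposition~\ref{prop:BF}, and
regard the results as multiplicities.

An initial segment of the intervals is a disjoint union of at most $g+1$ dyadic
blocks. Thus the required estimate holds at the division points, and by
monotonicity it holds for all $t$. The total multiplicity is $N+O(g)$, and we
make it exactly $N$ by deleting or repeating $O(g)$ vectors.
\end{proof}

The matrices in the next lemma are orthogonal designs. Their existence is
classical~\cite{GS}.

\begin{lemma}\label{lem:OD}
For each power of two $\ell\ge2^{k-1}$ there is an $\ell\times\ell$ matrix
$V(x)$ with entries in $\{\pm x_1,\ldots,\pm x_k\}$, in which each variable
occurs $\ell/k$ times in each row, such that $V(x)V(x)^T=(\ell/k)\|x\|^2I$.
\end{lemma}
\begin{proof}
By taking Kronecker products with Sylvester matrices, we may assume that
$\ell=2^{k-1}$. Consider the real Clifford algebra on $k-1$ anticommuting
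generators of square $-1$, with its monomial basis indexed by
${\mathbb F}_2^{k-1}$. Let $E_1,\ldots,E_{k-1}$ be the matrices of left
multiplication by the generators. They are anticommuting, skew-symmetric signed
permutation matrices. With $E_k=I$, the matrix $S=\sum x_iE_i$ therefore
satisfies $SS^T=\|x\|^2I$.

Row $u$ of $S$ has the entry $\pm x_i$ in position $u+g_i$, where
$g_1,\ldots,g_{k-1}$ are the unit vectors and $g_k=0$. These $k$ positions lie
one in each coset of the Hamming code of length $k-1$. Let $S'$ be block
diagonal, with a Sylvester matrix of order $\ell/k$ on each coset. Then
$V(x)=SS'$ has the stated properties.
\end{proof}

\section{The probabilistic construction}\label{sec:construction}

In this section $n$ is sufficiently large, and $\rho\in[0,1]$ is a parameter.
All estimates are uniform in $\rho$. Only the case $\rho=1$ is needed for Sigg's
questions.

\subsection{Details of the construction}

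Let $\ell$ be the power of four with $\log^4n\le\ell<4\log^4n$, and let $N$ be
the largest Hadamard order not exceeding $n/\ell$. Put
\[
h=\ell N,\qquad r=n-h+1,\qquad p=\ell(N-r-1),\qquad s=(r/n)^{1/2}\log n.
\]
By~\eqref{eq:gap}, $1\le r\ll n^\gamma\log^4n$. It follows that
\begin{equation}\label{eq:sizes}
n-p\ll r\ell,\qquad
\frac{r\ell}{n}+\frac{\log^6n}{n}\ll s^{3/2},\qquad
ns^3\ll\delta(n).
\end{equation}

Let $H$ be a Hadamard matrix of order $N$ with first column $\one$. We choose
$\ell\times\ell$ blocks as follows. The block $V_1$ is a Sylvester matrix with
first column $\one$, and $V_2=\cdots=V_{r+1}=\sqrt\ell\,I$. The other $N-r-1$
blocks are the matrices $V(x)$ of Lemma~\ref{lem:OD}, where $x$ runs through
$N-r-1$ vectors given by Lemma~\ref{lem:groups}. In all cases
$V_jV_j^T=\ell I$. Hence
\[
K:=(H\otimes I_\ell)\diag(V_1,\ldots,V_N)
 =[\,\one\mid K_0\mid K_1\mid\cdots\mid K_r\mid C\,]
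\]
satisfies $KK^T=hI$. Here $K_0$ is an $h\times(\ell-1)$ sign matrix. Each of
$K_1,\ldots,K_r$ is $h\times\ell$, and has a single nonzero entry
$\pm\sqrt\ell$ in each row. The matrix $C=(c_{ij})$ is $h\times p$, with
$|c_{ij}|\le L$ and $\|C\|=\sqrt h$.

All rows of $C$ have the same multiset of absolute values. Let $F_*$ be the
distribution function of a uniformly chosen entry of one row, multiplied by a
random sign. By Lemma~\ref{lem:groups},
\begin{equation}\label{eq:Fstar}
\sup|F_*-F|\ll(\log^6n)/n.
\end{equation}

Let $S$ be the Kronecker power of $J_4-2I_4$ of order $\ell$. It is a Hadamard
matrix with all row and column sums equal to $\sqrt\ell$. Thus
\[
P:=\frac1{\sqrt\ell}\begin{bmatrix}S-J/\sqrt\ell&\one\\ \one^T&0\end{bmatrix}
\]
is orthogonal of order $\ell+1$, and its entries have absolute value at most
$(1+\ell^{-1/2})/\sqrt\ell$.

Now let $B=(b_{jl})$ be a $p\times r$ matrix of random signs, let $b$ be its
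first column, and put $\Lambda=\diag(b)$. For any $p\times r$ matrix $Q$, with
columns $q_1,\ldots,q_r$, write $Q'=[q_2\mid\cdots\mid q_r]$ and define
\[
Y(Q):=\begin{bmatrix}
C(I-QQ^T)\Lambda&K_0&[K_1\mid Cq_1]P&\cdots&[K_r\mid Cq_r]P\\[2pt]
\sqrt h\,(Q')^T\Lambda&0&0&\cdots&0
\end{bmatrix}.
\]
This matrix has $h+r-1=n$ rows and $p+\ell-1+r(\ell+1)=n$ columns. We shall use
$Y:=Y(B/\sqrt p)$.

\begin{remark}
The new columns $Cq_l$ may have many entries outside $[-L,L]$, and even one such
column would spoil our estimates. The factor $P$ spreads each of them over
$\ell+1$ columns. A similar device is familiar from Olevskii's work on bounded
orthonormal systems~\cite{Ol}.
\end{remark}

Finally, fix (independently of $B$) a vector $\ve\in\{\pm1\}^n$ with
$|\sum_{i\le h}\ve_i-\rho h|\le1$, taking $\ve=\one$ if $\rho=1$. Define
\begin{equation}\label{eq:X}
X=(x_{ij}):=\diag(\ve)\,Y+(\ve-\rho\one)\one^T/\sqrt n.
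\end{equation}
We call the $x_{ij}$ with $i\le h$ and $j\le p$ the \emph{main entries}. Put
$W=CB/\sqrt p$, and let $W_i$ and $B_j$ denote rows of $W$ and $B$. The main
entries are
\begin{equation}\label{eq:main}
x_{ij}=\ve_ib_{j1}c_{ij}+\zeta_i(W_i,B_j),
\end{equation}
where, for $w\in\R^r$ and $y\in\{\pm1\}^r$,
\[
\zeta_i(w,y):=\frac{\ve_i-\rho}{\sqrt n}
 -\frac{\ve_i\,y_1\langle w,y\rangle}{\sqrt p}.
\]

\subsection{Properties of the construction}

Below, $y$ is a new vector of $r$ random signs, and $\E_y$ denotes expectation
over $y$ alone. Since $y_1\langle w,y\rangle=w_1+\sum_{l\ge2}w_ly_1y_l$, the
variable $\zeta_i(w,y)$ is independent of $y_1$ for fixed $w$. Also,
\begin{equation}\label{eq:zeta}
\E_y\,\zeta_i(w,y)^2\ll s^2\quad\text{if }\max_l|w_l|\le\log n.
\end{equation}

Let $\Grid=n^{-1}\Z\cap[-L-1,L+1]$ and $\ve'=(\ve_1,\ldots,\ve_h)^T$. Let
$\psi_t$ be the odd function $\psi_t(c)=\frac12([c\le t]-[-c\le t])$, which we
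apply to matrices entry by entry.

\begin{lemma}\label{lem:good}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[\rm(i)] The off-diagonal entries of $B^TB$ have absolute value at most
$\sqrt p\log n$.
\item[\rm(ii)] The entries of $W$ have absolute value at most $\log n$, and
$|\zeta_i(W_i,B_j)|\ll s$ for all $i\le h$, $j\le p$.
\item[\rm(iii)] $|\langle\ve',Cb\rangle|\le n\log n$, and
$|\langle\ve',\psi_t(C)b\rangle|\le\ell n\log n$ for all $t\in\Grid$.
\item[\rm(iv)] For all $i\le h$, $t\in\Grid$, and $w\in(n^{-1}\Z)^r$ with
$\max_l|w_l|\le\log n$, the numbers
\[
\Delta_j:=[\ve_ib_{j1}c_{ij}+\zeta_i(w,B_j)\le t]-[\ve_ib_{j1}c_{ij}\le t]
\]
satisfy
\[
\Bigl|\sum_{j\le p}\Delta_j
 -p\bigl(\E_yF_*(t-\zeta_i(w,y))-F_*(t)\bigr)\Bigr|\le ns^{3/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) consist of $n^{O(1)}$ assertions. We check that, by
Proposition~\ref{prop:H}, each fails with probability at most
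$2\exp(-c\log^2n)$ for a constant $c>0$.

This is immediate for (i). It holds for the entries of $W$ because each row of
$C$ has norm at most $L\sqrt p$. Next,
\[
\langle W_i,B_j\rangle=\frac{rc_{ij}}{\sqrt p}
+\frac1{\sqrt p}\sum_{j'\ne j}\sum_{l\le r}c_{ij'}b_{jl}b_{j'l}.
\]
Given $B_j$, the second term is a linear form in random signs whose coefficient
vector has norm at most $L\sqrt r$. So $|\langle W_i,B_j\rangle|\ll\sqrt r\log n$
outside an event of the stated probability, and this gives (ii).

For (iii), note that $\|C^T\ve'\|\le h$. Since $\psi_t$ is odd, $\psi_t(C)$
consists of columns of $(H\otimes I_\ell)\diag(\psi_t(V_1),\ldots,\psi_t(V_N))$.
Hence $\|\psi_t(C)\|\le\ell\sqrt N$ and $\|\psi_t(C)^T\ve'\|\le\ell n$.

For (iv), fix $i,t,w$. The $\Delta_j$ are independent, because $\Delta_j$
depends only on $B_j$. The variable $\zeta_i(w,B_j)$ is independent of $b_{j1}$,
and its distribution does not depend on $j$. Therefore
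\[
\sum_j\E\Delta_j=p\bigl(\E_yF_*(t-\zeta_i(w,y))-F_*(t)\bigr)
\]
and, by \eqref{eq:Fstar} and \eqref{eq:zeta},
\[
\sum_j\E\Delta_j^2=p\,\E_y\bigl|F_*(t-\zeta_i(w,y))-F_*(t)\bigr|\ll ns.
\]
By Proposition~\ref{prop:B}, the inequality in (iv) fails with probability at
most $2\exp(-cns^2)=2\exp(-cr\log^2n)$, for a constant $c>0$. There are only
$\exp(O(r\log n))$ triples $(i,t,w)$, so a union bound completes the proof.
\end{proof}

Fix a matrix $B$ satisfying (i)--(iv). We show first that $X$ is close to a
shifted multiple of an orthogonal matrix.

\begin{lemma}\label{lem:near}
There is an orthogonal matrix $U$ of order $n$, with $Ue=e$ if $\rho=1$, such
that
\[
\bigl\|\sqrt n\,U-\rho J/\sqrt n-X\bigr\|_F\ll r\ell.
\]
\end{lemma}
\begin{proof}
By (i), $\|B^TB/p-I\|_F\le r\log n/\sqrt p=o(1)$. So $Q:=B(B^TB)^{-1/2}$ is
defined and has orthonormal columns. Applying
$|\sqrt\lambda-1|\le|\lambda-1|$ to the eigenvalues of $B^TB/p$ gives
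\begin{equation}\label{eq:Q}
\|Q-B/\sqrt p\,\|_F\le r\log n/\sqrt p.
\end{equation}
Since $\|C\|=\sqrt h$, it follows that $\|Y(Q)-Y\|_F\ll r\log n$.

The Gram matrix of the first $h$ rows of $Y(Q)$ is
\[
C(I-QQ^T)C^T+\sum_{l=0}^rK_lK_l^T+CQQ^TC^T=KK^T-J=hI-J.
\]
The other rows have Gram matrix $hI$. They are orthogonal to the first $h$ rows,
since $(I-QQ^T)Q'=0$. Thus, with
\[
R=\frac{Y(Q)}{\sqrt h},\qquad
u=\frac1{\sqrt h}\begin{bmatrix}\one_h\\0\end{bmatrix},\qquad
v=\begin{bmatrix}\Lambda q_1\\0\end{bmatrix},
\]
we have $RR^T=I-uu^T$ and $Rv=0$. Hence $R+uv^T$ is orthogonal and maps $v$
to~$u$.

As $\Lambda b=\one$, \eqref{eq:sizes} and \eqref{eq:Q} show that $\|u-e\|$ and
$\|v-e\|$ are $O(r\ell/\sqrt n)$. Take plane rotations $R_1,R_2$ with $R_1u=e$
and $R_2e=v$, so that $\|R_i-I\|_F\ll r\ell/\sqrt n$. The orthogonal matrix
\[
U_1:=R_1(R+uv^T)R_2=R_1RR_2+ee^T
\]
fixes $e$, and
\begin{align*}
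\|\sqrt n\,(U_1-ee^T)-Y\|_F
&\le\sqrt n\,\|R_1RR_2-R\|_F+(\sqrt n-\sqrt h)\|R\|_F+\|Y(Q)-Y\|_F\\
&\ll r\ell.
\end{align*}
By~\eqref{eq:X}, the matrix $U=\diag(\ve)U_1$ is as required.
\end{proof}

\subsection{Distribution of the entries of $X$}

The perturbation in~\eqref{eq:main} has size $O(s)$. Its effect on the
distribution is of smaller order.

\begin{lemma}\label{lem:dist}
$\Wa(\nu(X),\mu)\ll s^{3/2}$.
\end{lemma}
\begin{proof}
Round the coordinates of $W_i$ towards zero to obtain
$\widetilde W_i\in(n^{-1}\Z)^r$. Define $\tilde x_{ij}$ by~\eqref{eq:main} with
$\widetilde W_i$ in place of $W_i$. The rounding changes $\zeta_i$ by at most
$r/(n\sqrt p)\le1/n$.

Let $t\in\Grid$. By (iii) and~\eqref{eq:sizes},
\[
\sum_{i\le h}\sum_{j\le p}[\ve_ib_{j1}c_{ij}\le t]
=hpF_*(t)+\langle\ve',\psi_t(C)b\rangle=hpF_*(t)+O(n^2s^{3/2}).
\]
Add to this the estimates (iv) with $w=\widetilde W_i$, for all $i\le h$. The
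result is
\begin{equation}\label{eq:count}
\frac1{hp}\sum_{i\le h}\sum_{j\le p}[\tilde x_{ij}\le t]
=\frac1h\sum_{i\le h}\E_yF_*\bigl(t-\zeta_i(\widetilde W_i,y)\bigr)
 +O(s^{3/2}).
\end{equation}

Let $\Phi$ be the distribution function of $\nu(X)$. Let $Z=\zeta_i(W_i,y)$,
where $i$ is uniform on $\{1,\ldots,h\}$ and independent of $y$. For any
$t\in[-L,L]$ there are $t_-,t_+\in\Grid$, within $2/n$ of $t$, such that
\[
[\tilde x_{ij}\le t_-]\le[x_{ij}\le t]\le[\tilde x_{ij}\le t_+]
\]
for all main entries. The other entries form a proportion $O(r\ell/n)$ of the
total. Using \eqref{eq:sizes}, \eqref{eq:Fstar}, \eqref{eq:count} and the
Lipschitz property of $F$, we obtain
\[
\Phi(t)=\E F(t-Z)+O(s^{3/2})\qquad(|t|\le L).
\]
Now $\E Z^2\ll s^2$ by (ii) and~\eqref{eq:zeta}. Also, by (iii) and the choice
of $\ve$,
\[
\E Z=\frac1{h\sqrt n}\sum_{i\le h}(\ve_i-\rho)
 -\frac{\langle\ve',Cb\rangle}{hp}=O\left(\frac{\log n}n\right).
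\]
Thus Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:L2}
\int_{-L}^L(\Phi-F)^2\ll s^3.
\end{equation}

It remains to deal with entries outside $[-L,L]$. By (ii), the entries of the
blocks of $Y$ that involve $P$ have absolute value at most
\[
(\sqrt\ell+\log n)(1+\ell^{-1/2})/\sqrt\ell=1+o(1).
\]
The entries of $K_0$ are $\pm1$, and those of the last $r-1$ rows of $Y$ are $0$
or $\pm\sqrt{h/p}$. Since $L>1$, only main entries of $X$ can lie outside
$[-L,L]$. By (ii), such an entry is within $O(s)$ of this interval and has
$|c_{ij}|\ge L-O(s)$. By~\eqref{eq:Fstar}, there are $O(n^2s)$ such entries.

Move each of them to the nearer endpoint of $[-L,L]$, and call the new matrix
$X'$. Then $\|X-X'\|_F^2\ll n^2s^3$. The distribution function of $\nu(X')$
agrees with $\Phi$ on $(-L,L)$, so $\Wa(\nu(X'),\mu)^2\ll s^3$ by
\eqref{eq:L2} and Lemma~\ref{lem:W}. The result follows from~\eqref{eq:match}.
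\end{proof}

\section{Lower bounds}\label{sec:bounds}

Recall from \S\ref{sec:gaps} that we may take $\delta(n)=n^{-7/23}\log^9n$.

\begin{theorem}\label{thm:orth}
Let $\mu$ be admissible. For every $n\ge2$ and $\rho\in[0,1]$ there is an
orthogonal matrix $U$ of order $n$ such that
\[
\Wa\bigl(\nu(\sqrt n\,U-\rho J/\sqrt n),\,\mu\bigr)^2\ll\delta(n)/n.
\]
If $\rho=1$, we may require in addition that $U\one=\one$.
\end{theorem}
\begin{proof}
For bounded $n$, take $U=I$. For large $n$, take $U$ from
Lemma~\ref{lem:near}. By \eqref{eq:match} and Lemma~\ref{lem:dist}, the distance
is $O(r\ell/n+s^{3/2})$. Now apply~\eqref{eq:sizes}.
\end{proof}

\begin{theorem}\label{thm:det}
Let $\mu$ be admissible and $n\ge2$. Let $a\in\R^{n^2}$ have mean $m$ and
variance $\sigma^2>0$, and put $\eta=\Wa(\nu((a-m\one)/\sigma),\mu)$. Then
\[
1-8n\eta^2-O(\delta(n))\le\frac{D(a)}{G(a)}\le1,
\]
where the implied constant is independent of $n$ and $a$.
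\end{theorem}
\begin{proof}
The upper bound is that of~\cite{GPS,Sigg}. For the lower bound we may scale $a$
so that $\sigma=1$ and $m\ge0$. We define a matrix $T$ in each of the two cases
of~\eqref{eq:G}.

If $(n-1)m^2\ge1$, take $U$ from Theorem~\ref{thm:orth} with $\rho=1$, and put
\[
\kappa=\frac{n^2}{n-1},\qquad \theta=nm-\sqrt\kappa\ge0,\qquad
T=\sqrt\kappa\,U+\theta ee^T.
\]
Then $e^TTe=nm$, and the singular values of $T$ are $nm$ and $\sqrt\kappa$, the
latter repeated $n-1$ times. Also $T-mJ=\sqrt\kappa\,(U-ee^T)$.

If $(n-1)m^2<1$, take $U$ from Theorem~\ref{thm:orth} with
$\rho=\min(1,m\sqrt n)$, and put
\[
\kappa=n(1+m^2),\qquad\theta=0,\qquad T=\sqrt\kappa\,U.
\]
Here $|m-\rho/\sqrt n|\ll n^{-3/2}$.

In both cases $|\det T|=G(a)$, $\|T\|_F^2=n^2(1+m^2)$, and
$n\le\kappa\le n+2$. Moreover,
\[
\bigl\|(T-mJ)-(\sqrt n\,U-\rho J/\sqrt n)\bigr\|_F\ll1.
\]
Hence $\Wa(\nu(T-mJ),\mu)^2\ll\delta(n)/n$.

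Arrange the entries of $a$ in a matrix $M$, ordered in the same way as the
entries of $T$. The equality case of~\eqref{eq:match} and the triangle
inequality give
\[
\|M-T\|_F^2/n=n\,\Wa(\nu(a),\nu(T))^2\le2n\eta^2+O(\delta(n)).
\]
We have $\|M\|_F=\|T\|_F$ and $e^TMe=nm$, so Lemma~\ref{lem:det} applies. It
gives the required lower bound for $|\det M|$. Interchanging two rows if
necessary makes the determinant nonnegative.
\end{proof}

\begin{corollary}\label{cor:AP}
Suppose that $a$ consists of $q\ge2$ equally spaced real numbers, each occurring
$n^2/q$ times. Then
\[
D(a)\ge\bigl(1-32n/q^2-O(n^{-3/10})\bigr)\,G(a),
\]
with an absolute implied constant. In particular, the maximal determinant with
entries $1,\ldots,n^2$ is $1-O(n^{-3/10})$ times~\eqref{eq:G1}, and the maximal
determinant with entries $1,\ldots,n$, each used $n$ times, is
$1-O(n^{-3/10})$ times~\eqref{eq:G2}.
\end{corollary}
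\begin{proof}
Let $\mu$ be uniform on $[-\sqrt3,\sqrt3]$, and divide this interval into $q$
equal parts. The uniform distribution on their midpoints is at distance $1/q$
from $\mu$, and has mean $0$ and variance $1-1/q^2$. Rescaling it to variance
$1$ moves it by at most $1/q$, and gives $\nu((a-m\one)/\sigma)$. Thus
$\eta\le2/q$ in Theorem~\ref{thm:det}. The two special cases are $q=n^2$ and
$q=n$.
\end{proof}

\begin{corollary}\label{cor:iid}
If $a$ consists of $n^2$ independent samples from an admissible distribution, or
from a nonconstant affine image of one, then
$\E[D(a)/G(a)]=1-O(n^{-3/10})$.
\end{corollary}
\begin{proof}
Since $\mu$ is symmetric, $\eta$ is unchanged by nonconstant affine maps of $a$.
To estimate it we may therefore assume that the samples come from $\mu$. Put
$\eta_0=\Wa(\nu(a),\mu)$. By Lemma~\ref{lem:W}, $\E\eta_0^2\ll n^{-2}$. Since
$|m|\le\eta_0$ and $|\sigma-1|\le\eta_0$, we have $\eta\le3\eta_0$. Now take
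expectations in Theorem~\ref{thm:det}.
\end{proof}

\begin{remark}
Some hypothesis on the distribution of $a$ is necessary. If $n$ is odd and $a$
is a list of signs with sum $1$, then $G(a)=n^{n/2}$. Barba's
bound~\cite{Barba} gives $D(a)\le(2n-1)^{1/2}(n-1)^{(n-1)/2}$, so
$D(a)/G(a)<0.86$ for large~$n$. By Corollary~\ref{cor:AP}, no such loss occurs
with $q$ equally spaced and equally frequent values when $q/\sqrt n\to\infty$.
\end{remark}

\begin{remark}
The Hadamard conjecture would allow $\gamma=0$, and hence
$\delta(n)=n^{-1/2}\log^9n$. We do not know the true order of $1-D(a)/G(a)$ for
$a=(1,\ldots,n^2)$. Our proof uses the symmetry of $\mu$, and we do not know
whether Theorem~\ref{thm:det} holds without it.
\end{remark}

\section{Numerical comparison}\label{sec:numerical}

Our estimates are asymptotic, and the construction is not intended for small
orders. For comparison, Table~\ref{tab:small} gives the ratio $D(a)/G(a)$ for
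$a=(1,\ldots,n^2)$, calculated from the values and bounds recorded
in~\cite[A085000]{OEIS}. By Corollary~\ref{cor:AP}, the limit of this ratio
is~$1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $3$ & $5$ & $7$ & $10$\\
\hline
$D(a)/G(a)$ & $0.9156$ & $0.9962$ & $0.9995$ & $>0.9998$\\
\hline
\end{tabular}
\caption{The ratio $D(a)/G(a)$ for the entries $1,\ldots,n^2$.}\label{tab:small}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{AJM} B.~Alexeev, J.~Jasper and D.~G.~Mixon, Asymptotically optimal
approximate Hadamard matrices, arXiv:2511.14653.

\bibitem{Barba} G.~Barba, Intorno al teorema di Hadamard sui determinanti a
valore massimo, \emph{Giorn. Mat. Battaglini} \textbf{71} (1933), 70--86.

\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems,
\emph{Discrete Appl. Math.} \textbf{3} (1981), 1--8.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration
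Inequalities}, Oxford University Press, 2013.

\bibitem{BOS} R.~P.~Brent, J.~H.~Osborn and W.~D.~Smith, Lower bounds on maximal
determinants of binary matrices via the probabilistic method, arXiv preprint,
2014.

\bibitem{DJ} C.~Du and Y.~Jiang, Golay complementary sequences of arbitrary
length and asymptotic existence of Hadamard matrices, arXiv preprint, 2024.

\bibitem{GPS} O.~Gasper, H.~Pfoertner and M.~Sigg, An upper bound for the
determinant of a matrix with given entry sum and square sum,
\emph{J. Inequal. Pure Appl. Math.} \textbf{10} (2009), no.~3, Article~63.

\bibitem{GS} A.~V.~Geramita and J.~Seberry, \emph{Orthogonal Designs: Quadratic
Forms and Hadamard Matrices}, Marcel Dekker, 1979.

\bibitem{JM} P.~Jaming and M.~Matolcsi, On the existence of flat orthogonal
matrices, \emph{Acta Math. Hungar.} \textbf{147} (2015), 179--188.

\bibitem{Liv} I.~Livinskyi, \emph{Asymptotic Existence of Hadamard Matrices},
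thesis, University of Manitoba, 2012.

\bibitem{OEIS} OEIS Foundation, \emph{The On-Line Encyclopedia of Integer
Sequences}, entries A085000 and A301371.

\bibitem{Ol} A.~M.~Olevskii, \emph{Fourier Series with Respect to General
Orthogonal Systems}, Springer, 1975.

\bibitem{PWW} G.~Puccetti, B.~Wang and R.~Wang, Complete mixability and
asymptotic equivalence of worst-possible VaR and ES estimates,
\emph{Insurance Math. Econom.} \textbf{53} (2013), 821--828.

\bibitem{Sigg} M.~Sigg, Gasper's determinant theorem, revisited,
arXiv:1804.02897.

\bibitem{SL} D.~M.~Steinberg and D.~K.~J.~Lin, A construction method for
orthogonal Latin hypercube designs, \emph{Biometrika} \textbf{93} (2006),
279--288.

\bibitem{WW} B.~Wang and R.~Wang, The complete mixability and convex
minimization problems with monotone marginal densities,
\emph{J. Multivariate Anal.} \textbf{102} (2011), 1344--1360.

\end{thebibliography}
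\end{document}
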